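\documentclass{webofc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Q}{\mathcal{Q}}
\begin{document}
\title{The (3+1)D structure of the dense Glasma at large rapidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We determine the energy-momentum tensor of the (3+1)D Glasma at asymptotically large spacetime rapidity $\eta_s$, event by event and without expanding in either color source.
After transverse integration, $T^{\tau\tau}$ tends to a plateau, the transverse pressure falls as $\mathrm{e}^{-|\eta_s|}$, and the local rest frame energy density falls faster.
The coefficients of the first two are moments of one gauge-invariant function, the squared net color charge of the longitudinal slices of the outgoing nucleus.
The same function fixes the transverse structure, which consists of concentric rings.
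For a three-dimensional McLerran-Venugopalan model we evaluate it in the direction of a dilute nucleus, to all orders in the other one.
}
\maketitle

\section{Introduction}\label{sec:intro}

The first instants of a relativistic heavy-ion collision are commonly modeled by classical Yang-Mills (YM) fields.
Two nuclei, each a color glass condensate~\cite{CGC}, cross and leave the Glasma~\cite{LM} behind.
For nuclei of finite thickness the Glasma depends on the spacetime rapidity $\eta_s$.
This dependence has been studied on the lattice~\cite{IM,SS,MH} and in the dilute approximation~\cite{Ipp21,Ipp24}, which keeps one power of each color source.
In that approximation, Ipp et al.~\cite{Ipp24,Ipp25} found numerically that $T^{\tau\tau}$ is enhanced at large $\eta_s$ over the transverse pressure and the local rest frame energy density $\epsilon_\mathrm{LRF}$, and they attributed this to the Milne frame.
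A similar enhancement appears on the lattice~\cite{MH}.
On the analytic side, limiting fragmentation has been derived for dilute sources~\cite{Leuthner,Schmidt}, and Chen~\cite{Chen} has treated strong fields by formal series about the crossings of charged sheets.
To our knowledge, the asymptotic form of the rapidity profiles has not been determined.

Here we derive that form, with its coefficients, from the full nonlinear YM equations.
The sources may have any strength and any three-dimensional shape.
We first build an approximate solution from Wilson lines and bound its error.
We then evaluate the one function on which it depends in a nuclear model, and finally obtain the energy-momentum tensor in Eqs.~\eqref{eq:R1}--\eqref{eq:R4}.

%----------
\section{The dense Glasma}\label{sec:glasma}

\subsection{Field equations}

Let $x^\pm=(t\pm z)/\sqrt2$ and $\bx=(x^1,x^2)$.
The incoming nuclei have covariant-gauge potentials $\mathcal{A}^-_A(x^+,\bx)$ and $\mathcal{A}^+_B(x^-,\bx)$ and charge densities $\rho_{A/B}=-\nabla_\perp^2\mathcal{A}^\mp_{A/B}$.
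We take the potentials to be smooth and, as in~\cite{Ipp24}, compactly supported, in $|x^\pm|<L$ and $|\bx|<R_0$.
In the derivations we set $L=1$.
The fields obey $D_\mu F^{\mu\nu}=J_A^\nu+J_B^\nu$ with $D_\mu=\partial_\mu-\mathrm{i}g[A_\mu,\cdot\,]$, and each current is recoilless and covariantly conserved.
We make the usual assumption that the solution is smooth and causal at all finite times (without currents this is a theorem~\cite{EM}).
Nothing is assumed about its size or growth.

Positive rapidities probe the region $X\equiv x^+\ge1$ behind nucleus $A$.
There $J_A=0$ and $J_B^\mu=\delta^\mu_+\rho$ with $D_+\rho=0$.
Hence $|\rho|=|\rho_B|$ at all times, where $|f|^2=\sum_a|f^a|^2$.
The YM equations and Bianchi identities read
\begin{align}
D_-F_{+-}+D_iF_{-i}&=\rho, & D_+F_{+-}&=D_iF_{+i},\nonumber\\
D_\pm F_{12}&=\epsilon_{ij}D_iF_{\pm j}, & 2D_\pm F_{\mp j}&=\epsilon_{ij}D_iF_{12}\mp D_jF_{+-}.\label{eq:YM}
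\end{align}
We use $\zeta=x^1+\mathrm{i}x^2$, $\partial=\partial_1-\mathrm{i}\partial_2$, $D=D_1-\mathrm{i}D_2$, their conjugates, and
\begin{equation}
\phi_0=-2(F_{+1}+\mathrm{i}F_{+2}),\qquad \phi_1=F_{+-}+\mathrm{i}F_{12},\qquad \phi_2=F_{-1}-\mathrm{i}F_{-2}.
\end{equation}
In these variables the energy-momentum tensor has the components
\begin{equation}\label{eq:T}
T^{--}=\tfrac14|\phi_0|^2,\qquad T^{xx}+T^{yy}=2T^{+-}=|\phi_1|^2,\qquad T^{++}=|\phi_2|^2 .
\end{equation}
Equations~\eqref{eq:YM} say that the Weyl system
\begin{equation}\label{eq:Weyl}
D_-\alpha+\bar D\beta=\sigma,\qquad 2D_+\beta+D\alpha=0
\end{equation}
is solved by $(\alpha,\beta)=(\phi_0,\phi_1)$ with $\sigma=0$ and by $(\phi_1,\phi_2)$ with $\sigma=\rho$.
Since $\bar\partial\zeta=0$ and $\partial\zeta=2$, the pair
\begin{equation}\label{eq:psi}
\psi_0=\zeta\phi_1-X\phi_0,\qquad \psi_1=\zeta\phi_2-X\phi_1
\end{equation}
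solves it with $\sigma=\zeta\rho$.
This is Penrose's spin lowering~\cite{PR}, and it plays the role of the conformal identity of Glassey and Strauss~\cite{GS}.
We abbreviate
\begin{equation}
p=|\phi_1|+|\psi_0|,\qquad q=|\phi_2|+|\psi_1|,\qquad \ell=1+\ln X .
\end{equation}

Fix $b\ge2$ and restrict to $x^-\le b$.
By causality the field strength vanishes unless $x^->-1$ and $|\bx|<R_0+\sqrt{2(X+1)(b+1)}$.
We choose $K$ such that this radius is below $K\sqrt X$ and define
\begin{equation}
\|f\|^2=\int_{-1}^{b}dx^-\,\mathrm{e}^{-x^-}\int_{|\bx|<K\sqrt X}d^2\bx\,|f|^2 .
\end{equation}
We call the integration domain the slab.
The symbol $\lesssim$ hides constants that depend on $g$, $b$ and the incoming nuclei, but not on $X$.

Suppose a pair supported in the slab solves~\eqref{eq:Weyl} with right-hand sides $(r_1,r_2)$.
We contract the equations with $\bar\alpha$ and $\bar\beta$, add them and take the real part.
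The transverse terms form a total derivative.
Integrating $\partial_-|\alpha|^2$ by parts and dropping the nonnegative term at $x^-=b$ gives
\begin{equation}\label{eq:energy}
\frac{d}{dX}\|\beta\|^2+\frac12\|\alpha\|^2\le\|\alpha\|\,\|r_1\|+\|\beta\|\,\|r_2\| .
\end{equation}

\subsection{Approximate solution}\label{sec:approx}

The dilute field is a superposition of lightlike emissions~\cite{Ipp24}.
Guided by this, we attach one spherical wave to each point of nucleus $B$.
Its color is carried by a Wilson line of the \emph{exact} gauge field, a device also used in light cone representations of YM fields~\cite{EM,KR}.

For a point $x=(X,x^-,\bx)$ of the slab and a center $|\bc|\le R_0$, put $\bd=\bx-\bc$, $\omega=d^1+\mathrm{i}d^2$ and
\begin{equation}
w_\bc=x^--\frac{\bd^2}{2X},\qquad
\gamma_\bc(s)=\Big(X,\;w_\bc+\frac{s^2\bd^2}{2X},\;\bc+s\bd\Big),\qquad 0\le s\le1 .
\end{equation}
This path ends at $x$.
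For $\sigma=\rho$ or $\sigma=\zeta\rho$, let $h_\bc(x)$ be the parallel transport of $\sigma(X,w_\bc,\bc)$ along it.
We define
\begin{equation}\label{eq:ansatz}
\alpha_\sigma=\frac1{2\pi X}\int d^2\bc\,h_\bc,\qquad \beta_\sigma=\frac1{2\pi}\int d^2\bc\,\frac{h_\bc}{\omega},
\end{equation}
where all integrals over centers run over the disk $|\bc|\le R_0$.
Parallel transport preserves length, so $|h_\bc|\lesssim1$ however strong the field is.
Both functions are supported in the slab, and
\begin{equation}\label{eq:size}
\|\alpha_\sigma\|^2\lesssim X^{-1},\qquad \|\beta_\sigma\|^2\lesssim\ell .
\end{equation}
Because $\bar\partial\omega^{-1}=2\pi\delta^{(2)}(\bd)$, the pair~\eqref{eq:ansatz} solves~\eqref{eq:Weyl} with right-hand sides $(\sigma+r_1,r_2)$, where
\begin{equation}\label{eq:r}
r_1=\int\frac{d^2\bc}{2\pi\omega}\,D_Mh_\bc,\qquad r_2=\int\frac{d^2\bc}{2\pi\omega}\,D_Nh_\bc .
\end{equation}
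Here $M=\bar\partial+\lambda\partial_-$ and $N=2\partial_++\lambda\partial$ with $\lambda=\omega/X$.

To estimate these terms, consider a family of paths $\gamma(s,t)$ with transporters $U(s,s')$, and a color vector $h$ with $D_sh=0$.
Integrating $D_sD_th=[D_s,D_t]h$ gives
\begin{equation}\label{eq:var}
D_th(1)=U(1,0)\,D_th(0)-\mathrm{i}g\int_0^1ds\,U(1,s)\,[F(\partial_s\gamma,\partial_t\gamma),h(s)],
\end{equation}
where $F(v,v')=F_{\mu\nu}v^\mu v'^\nu$.
Direct differentiation with respect to $x$ shows that $Mw_\bc=Nw_\bc=0$ and
\begin{equation}\label{eq:paths}
M\gamma_\bc(s)=sM_s,\qquad N\gamma_\bc(s)=N_s,\qquad \partial_s\gamma_\bc=\tfrac12(\bar\omega M_s+\omega\bar M_s),
\end{equation}
where $M_s,N_s$ are the vector fields evaluated at $\gamma_\bc(s)$.
The starting point of the path is therefore either fixed or moved along $\partial_+$.
As $D_+\sigma=0$, the first term in~\eqref{eq:var} drops out in both cases.

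The second term involves three components of $F$.
With $c=c^1+\mathrm{i}c^2$, $\chi_0=\psi_0-c\phi_1$ and $\chi_1=\psi_1-c\phi_2$, they are
\begin{align}
F(M,\bar M)&=2\mathrm{i}\,\mathrm{Im}(\lambda\phi_2-\phi_1)=2\mathrm{i}\,\mathrm{Im}\,\chi_1/X,\nonumber\\
F(N,M)&=-\phi_0+2\lambda\phi_1-\lambda^2\phi_2=(\chi_0-\lambda\chi_1)/X,\label{eq:FMN}\\
F(N,\bar M)&=-\bar\phi_0+\bar\lambda(\phi_1+\bar\phi_1)-|\lambda|^2\phi_2=(\bar\chi_0-\bar\lambda\chi_1)/X.\nonumber
\end{align}
Each carries a factor $1/X$, which takes the place of a small coupling.
We have $|\chi_0|\lesssim p$, $|\chi_1|\lesssim q$ and $|\lambda|\lesssim X^{-1/2}$, and the factor $|\omega|$ from $\partial_s\gamma_\bc$ cancels the pole in~\eqref{eq:r}.
Thus
\begin{equation}\label{eq:rbound}
|r_1|\lesssim \frac{\mathcal{I}q}{X},\qquad |r_2|\lesssim \frac{\mathcal{I}p}{X}+\frac{\mathcal{I}q}{X^{3/2}},\qquad
\mathcal{I}f(x)=\int_0^1ds\int d^2\bc\,f(\gamma_\bc(s)).
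\end{equation}

The averaging operator costs only a logarithm,
\begin{equation}\label{eq:I}
\|\mathcal{I}f\|\lesssim\ell\,\|f\| .
\end{equation}
To see this, call the inner integral $\mathcal{I}_sf$.
At fixed $\bc$ the map $(x^-,\bx)\mapsto\gamma_\bc(s)$ has Jacobian $s^2$, so $\|\mathcal{I}_sf\|\lesssim\|f\|/s$.
At fixed $\bx$ the map $(x^-,\bc)\mapsto\gamma_\bc(s)$ has Jacobian $(1-s)^2$.
For $s\le1/2$, the Cauchy-Schwarz inequality in $\bc$ followed by the integral over $\bx$ therefore gives $\|\mathcal{I}_sf\|\lesssim\sqrt X\|f\|$.
Using the second bound for $s<1/(2\sqrt X)$ and the first otherwise proves~\eqref{eq:I}.

We now measure the distance to the exact solution by
\begin{equation}
Y=\|\phi_2-\beta_\rho\|^2+\|\psi_1-\beta_{\zeta\rho}\|^2,\qquad
Z=\|\phi_1-\alpha_\rho\|^2+\|\psi_0-\alpha_{\zeta\rho}\|^2 .
\end{equation}
By~\eqref{eq:size}, $\|p\|^2\lesssim Z+X^{-1}$ and $\|q\|^2\lesssim Y+\ell$.
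Applying~\eqref{eq:energy} to the two differences and inserting~\eqref{eq:rbound} and~\eqref{eq:I} yields
\begin{equation}
\frac{dY}{dX}+\frac Z2\lesssim\frac{\ell}{X}\sqrt{Z(Y+\ell)}+\frac{\ell}{X^{3/2}}(Y+\ell).
\end{equation}
Young's inequality turns this into $dY/dX+Z/4\lesssim\ell^3X^{-3/2}(Y+1)$.
The inequality is linear in $Y$ and its coefficient is integrable.
Gronwall's lemma then gives, for sources of any strength,
\begin{equation}\label{eq:main}
\sup_{X\ge1}Y<\infty,\qquad \int_1^\infty Z\,dX<\infty,\qquad \|p\|^2\lesssim Z+X^{-1},\qquad \|q\|^2\lesssim\ell .
\end{equation}

\subsection{Outgoing color charge}\label{sec:charge}

It remains to remove the Wilson lines from $H=2\pi X\alpha_\rho$.
From now on $\sigma=\rho$.
Let $V_{\bc\bc'}$ be the adjoint Wilson line along the straight segment from $\bc'$ to $\bc$ at $x^+=X$ and $x^-=w$.
The squared net charge of the slice $w$ is measured gauge invariantly by
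\begin{equation}\label{eq:QX}
\Q_X(w)=\int d^2\bc\,d^2\bc'\,\kappa(w),\qquad \kappa(w)=\rho^a(X,w,\bc)\,V^{ab}_{\bc\bc'}\,\rho^b(X,w,\bc').
\end{equation}
It vanishes before the collision, because $\int d^2\bx\,\rho_B=0$.

We write $\bc_t=(1-t)\bc+t\bc'$ and use two facts.
First, $\int d^2\bc\,d^2\bc'f(\bc_t)\lesssim\int d^2\bc\,f(\bc)$ for $f\ge0$ and $0\le t\le1$, since either $t$ or $1-t$ is at least $1/2$.
Second, Eq.~\eqref{eq:psi} implies $|\phi_0|\lesssim p/X$ and $|\phi_1|\lesssim q/X$ for $|\bx|\le R_0$.

By~\eqref{eq:var} and $D_+\rho=0$ we have $|\partial_X\kappa|\lesssim\int_0^1dt\,|\phi_0(X,w,\bc_t)|$, so that
\begin{equation}\label{eq:dQ}
\int dw\,|\partial_X\Q_X|\lesssim\|p\|/X .
\end{equation}
By~\eqref{eq:main} and the Cauchy-Schwarz inequality this is integrable in $X$.
Hence the limit $\Q=\lim_{X\to\infty}\Q_X$ exists, and
\begin{equation}\label{eq:Qlim}
\int dw\,|\Q_X-\Q|\lesssim X^{-1/2}.
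\end{equation}

Next, $D_+D_-\rho=-\mathrm{i}g[F_{+-},\rho]$ gives $\|D_-\rho\|\lesssim1+\int_1^X\|q\|\,dX'/X'\lesssim\ell^{3/2}$.
The function
\begin{equation}
G(w)=|D_-\rho(X,w,\bc)|+|D_-\rho(X,w,\bc')|+\int_0^1dt\,|\phi_2(X,w,\bc_t)|
\end{equation}
therefore obeys $\int_{w\le b} dw\,d^2\bc\,d^2\bc'\,G\lesssim\ell^{3/2}$.
Moreover $|\partial_w\kappa|\lesssim G$ by~\eqref{eq:var}.

We compare $|H|^2=\int d^2\bc\,d^2\bc'\,h^a_\bc h^a_{\bc'}$ with $\Q_X$ by deforming the paths.
Let $k_t$ be $\rho(X,w_{\bc_t},\bc')$ transported first along the straight segment to $\bc_t$ and then along $\gamma_{\bc_t}$ to $x$.
Then $k_1=h_{\bc'}$ and $h^a_\bc k^a_0=\kappa(w_\bc)$.
With $\mathbf{a}=\bc'-\bc$, $a=a^1+\mathrm{i}a^2$ and $\bd=\bx-\bc_t$ we find
\begin{equation}
\partial_tw_{\bc_t}=\frac{\mathbf{a}\cdot\bd}{X},\qquad
\partial_t\gamma_{\bc_t}(s)=(1-s)\Big[\tfrac12(\bar aM_s+a\bar M_s)+\frac{\mathbf{a}\cdot\bd}{X}\,\partial_-\Big].
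\end{equation}
In~\eqref{eq:var}, the starting point and the straight segment contribute $\lesssim X^{-1/2}G(w_{\bc_t})$ to $|\partial_tk_t|$.
On the curved part, Eqs.~\eqref{eq:paths} and~\eqref{eq:FMN} and $|F(M,\partial_-)|=|\phi_2|$ give
$|F(\partial_s\gamma,\partial_t\gamma)|\lesssim(|\bd|+\bd^2)\,q/X\lesssim q$.
Finally we move the argument of $\kappa$ from $w_\bc$ to $w_{\mathbf 0}=x^--\bx^2/(2X)$ along $w_{t\bc}$, where again $|\partial_tw_{t\bc}|\lesssim X^{-1/2}$.
Altogether,
\begin{equation}
|h^a_\bc h^a_{\bc'}-\kappa(w_{\mathbf 0})|\lesssim\int_0^1dt\,\bigg[\int_0^1ds\,q(\gamma_{\bc_t}(s))+\frac{G(w_{\bc_t})+G(w_{t\bc})}{\sqrt X}\bigg].
\end{equation}
We integrate over $\bc$, $\bc'$ and the slab, whose volume is of order $X$.
The first term gives $\lesssim\sqrt X\|\mathcal{I}q\|\lesssim\sqrt X\ell^{3/2}$.
In the other terms the argument of $G$ is a translate of $x^-$, and the same bound follows.
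Together with~\eqref{eq:Qlim},
\begin{equation}\label{eq:H}
\int_{-1}^bdx^-\int d^2\bx\;\big|\,|H|^2-\Q(w_{\mathbf 0})\big|\lesssim\sqrt X\,\ell^{3/2}.
\end{equation}
A negative part of $\Q$ would contribute a term proportional to $X$ on the left, so there is none.
With~\eqref{eq:QX} we obtain bounds that do not depend on nucleus $A$,
\begin{equation}\label{eq:Qbound}
0\le\Q(w)\le\Big(\int d^2\bx\,|\rho_B(w,\bx)|\Big)^2 .
\end{equation}

%----------
\section{Nuclear model}\label{sec:nucl}

The function $\Q$ becomes explicit when $B$ is weak, for any strength and thickness of $A$.
Scale $\rho_B$ by $\theta\le1$.
At $X=1$ the gauge field is $O(\theta)$ and $\rho=\theta W_A\rho_B+O(\theta^2)$, where $W_A(\bx)$ is the adjoint Wilson line through nucleus $A$.
The estimates of Sec.~\ref{sec:approx} hold for $F/\theta$ and $\rho/\theta$ with constants uniform in $\theta$.
The right-hand side of~\eqref{eq:dQ} contains two further factors of $\rho$, so $\Q-\Q_1=O(\theta^3)$ in $L^1$.
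Therefore
\begin{equation}\label{eq:QdA}
\Q(w)=|Q(w)|^2+O(\rho_B^3),\qquad Q(w)=\int d^2\bx\,W_A(\bx)\,\rho_B(w,\bx).
\end{equation}
In particular, $\Q$ is nonzero for generic $A$ and sufficiently weak $B$.

The model of~\cite{Ipp24,Ipp25} extends that of McLerran and Venugopalan~\cite{MV} to three dimensions.
It draws a Gaussian density $\hat\rho$ with envelope $T$ and longitudinal correlation length $\xi$.
We need its correlator only within one slice,
\begin{equation}
\langle\hat\rho^a(w,\bx)\hat\rho^b(w,\mathbf{y})\rangle=\frac{g^2\mu^2}{\sqrt{2\pi}\,\xi}\,\delta^{ab}\,T(w,\bx)\,\delta^{(2)}(\bx-\mathbf{y}).
\end{equation}
The potentials are regulated by an infrared scale $m$ and an ultraviolet scale $\Lambda_\mathrm{UV}$.
The density that actually sources them is the transverse convolution $\rho_B=\Gamma*\hat\rho_B$ with
$\tilde\Gamma(\bk)=\bk^2\mathrm{e}^{-\bk^2/(2\Lambda_\mathrm{UV}^2)}/(\bk^2+m^2)$.
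We average the leading term of~\eqref{eq:QdA} and remove the truncation of the exponential tails, which gives
\begin{equation}\label{eq:Qavg}
\langle|Q(w)|^2\rangle=\frac{(N_c^2-1)\,g^2\mu_B^2}{\sqrt{2\pi}\,\xi_B}\int d^2\bx\,T_B(w,\bx)\,\mathcal{S}(\bx),\qquad
\mathcal{S}=\frac{\langle\mathrm{Tr}\,(\Gamma*W_A)(\Gamma*W_A)^\dagger\rangle}{N_c^2-1}.
\end{equation}
The correlation length of $B$ enters only through the factor $1/\xi_B$.

If $A$ is homogeneous across $B$, then
\begin{equation}
\mathcal{S}=\int\frac{d^2\bk}{(2\pi)^2}\,\tilde\Gamma(\bk)^2\,\tilde S_A(\bk)\le1 .
\end{equation}
Here $\tilde S_A$ is the Fourier transform of the adjoint dipole.
It is nonnegative and normalized to one, and its width is the saturation scale of $A$.
Let $g^2\bar\mu_A^2$ be the strength of the correlator of $\int dx^+\hat\rho_A$.
Expanding $W_A$ to first order gives the dilute value
\begin{equation}
\mathcal{S}_\mathrm{dilute}=N_cg^4\bar\mu_A^2\int\frac{d^2\bk}{(2\pi)^2}\frac{\bk^4\,\mathrm{e}^{-2\bk^2/\Lambda_\mathrm{UV}^2}}{(\bk^2+m^2)^4}
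\;\xrightarrow{\;\Lambda_\mathrm{UV}\to\infty\;}\;\frac{N_cg^4\bar\mu_A^2}{12\pi m^2}.
\end{equation}
In this limit the source strength is a mere prefactor, as noted in~\cite{Ipp25}.
For $N_c=3$ the dilute value exceeds the exact bound once $g^2\bar\mu_A>\sqrt{4\pi}\,m$, which is about $0.7$~GeV for $m=0.2$~GeV.

%----------
\section{Event-by-event results}\label{sec:results}

We return to two nuclei of arbitrary strength and introduce Milne coordinates by
\begin{equation}
x^+=\frac{\tau}{\sqrt2}\,\mathrm{e}^{\eta_s},\qquad x^-=\delta+\frac{\tau}{\sqrt2}\,\mathrm{e}^{-\eta_s}.
\end{equation}
The nuclei need not be centered at $x^\pm=0$, so this covers every position of the origin.
The shifted frame of~\cite{Ipp24} has $\delta$ behind nucleus $B$.
We write $f\to f_\infty$ for convergence in rapidity bins, $\int_\eta^{\eta+1}d\eta_s\,|f-f_\infty|\to0$ as $\eta\to\infty$, and define
\begin{equation}
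C_n=\int_{-\infty}^{\delta}dw\,(\delta-w)^n\,\Q(w).
\end{equation}

\medskip\noindent\textbf{Theorem.}
\emph{For every event as in Sec.~\ref{sec:glasma}, every $\tau>0$ and almost every $\delta$,}
\begin{align}
\tau^2\int d^2\bx\,\big(T^{\tau\tau},\;\tau^2T^{\eta\eta},\;\tau T^{\tau\eta}\big)&\to\frac{C_1}{4\pi}\,(1,\,1,\,-1),\label{eq:R1}\\
\tau\,\mathrm{e}^{\eta_s}\int d^2\bx\,(T^{xx}+T^{yy})&\to\frac{C_0}{\sqrt2\,\pi},\label{eq:R2}\\
\mathrm{e}^{\eta_s}\int d^2\bx\,\bigg|\,T^{xx}+T^{yy}-\frac{\Q\big(x^--\bx^2/(2x^+)\big)}{(2\pi x^+)^2}\bigg|&\to0,\label{eq:R3}\\
\mathrm{e}^{\nu\eta_s}\int d^2\bx\;\epsilon_\mathrm{LRF}&\to0\qquad\text{\emph{for all} }\nu<3/2.\label{eq:R4}
\end{align}
\emph{The limit $\eta_s\to-\infty$ follows by reflecting $z$, which exchanges the roles of the nuclei.}

\medskip\noindent\emph{Proof.}
We collect the error terms in
\begin{equation}
\mathcal{E}(X,x^-)=\int d^2\bx\,\bigg[X|\phi_1-\alpha_\rho|^2+|\psi_0|^2+\frac{\big||H|^2-\Q(w_{\mathbf 0})\big|+q^2}{X}\bigg].
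\end{equation}
Equations~\eqref{eq:main} and~\eqref{eq:H} show that $\int_1^\infty(dX/X)\int_{-1}^bdx^-\,\mathcal{E}<\infty$ for every $b$.
On a hyperbola, $d\eta_s=dX/X$ and $x^-=\delta+\tau^2/(2X)$.
By Fubini's theorem $\int^\infty d\eta_s\,\mathcal{E}<\infty$ for almost every $\delta$, and hence $\mathcal{E}+\sqrt{\mathcal{E}}\to0$.

Since $\alpha_\rho=H/(2\pi X)$ and $\int d^2\bx\,|H|^2\lesssim X$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:p1}
X\int d^2\bx\,\bigg|\,|\phi_1|^2-\frac{\Q(w_{\mathbf 0})}{(2\pi X)^2}\bigg|\lesssim\mathcal{E}+\sqrt{\mathcal{E}} .
\end{equation}
This is~\eqref{eq:R3}.
For functions of $w=w_{\mathbf 0}$ we may substitute $d^2\bx=2\pi X\,dw$ and $\bx^2=2X(x^--w)$, with $w<x^-$.
As $x^-$ tends to $\delta$, Eq.~\eqref{eq:R2} follows.

By~\eqref{eq:T} and~\eqref{eq:psi}, $X^2T^{--}=|\zeta\phi_1-\psi_0|^2/4$.
Using $|\zeta|^2\lesssim X$ and~\eqref{eq:p1},
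\begin{equation}
X^2\int d^2\bx\,T^{--}=\int d^2\bx\,\frac{\bx^2\,\Q(w_{\mathbf 0})}{16\pi^2X^2}+O\big(\mathcal{E}+\sqrt{\mathcal{E}}\big)\to\frac{C_1}{4\pi}.
\end{equation}
The Milne components are
\begin{equation}
\left.\begin{matrix}\tau^2T^{\tau\tau}\\ \tau^4T^{\eta\eta}\end{matrix}\right\}=X^2T^{--}\pm\tau^2T^{+-}+\frac{\tau^4T^{++}}{4X^2},\qquad
\tau^3T^{\tau\eta}=-X^2T^{--}+\frac{\tau^4T^{++}}{4X^2}.
\end{equation}
The transverse integrals of $T^{+-}$ and $T^{++}/X^2$ are $\lesssim(1+\mathcal{E})/X$, which proves~\eqref{eq:R1}.

By the null energy condition, the Landau eigenvalue $\epsilon_\mathrm{LRF}$ is the infimum of $T(u,u)$ over unit timelike vectors $u$.
We use this infimum also at points where no Landau frame exists.
Take the null vectors $n=\partial_-$ and
\begin{equation}\label{eq:l}
l=\partial_++\frac{x^i}{X}\partial_i+\frac{\bx^2}{2X^2}\partial_-=\tfrac12(N+\bar\lambda M)\big|_{\bc=0},
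\end{equation}
which satisfy $l\cdot n=1$.
Minimizing over the plane they span gives $\epsilon_\mathrm{LRF}\le T(l,n)+\sqrt{T(l,l)\,T(n,n)}$.
In the null frame $(l,n,M,\bar M)$, Eq.~\eqref{eq:T} becomes
\begin{equation}
T(l,l)=\frac{|\psi_0-\lambda\psi_1|^2}{4X^2},\qquad T(l,n)=\frac{|\psi_1|^2}{2X^2},\qquad T(n,n)=|\phi_2|^2 .
\end{equation}
Thus $\epsilon_\mathrm{LRF}\lesssim pq/X+q^2/X^{3/2}$, and by~\eqref{eq:main} its integral over the slab is $\lesssim\sqrt{\ell Z}/X+\ell/X^{3/2}$.
For $\nu<3/2$ this is integrable against $X^{\nu-1}dX$.
Fubini's theorem gives~\eqref{eq:R4}.\hfill$\square$

\medskip
The normalization can be checked against the dilute solution, Eq.~(25) of~\cite{Ipp24}.
There we trade the emission rapidity $\eta'$ for the emission time $u^+$, with $|d\eta'|=du^+/(x^+-u^+)$, and let $x^+\to\infty$ at fixed $w_{\mathbf 0}$.
One transverse integration by parts gives $|f^{+-}|\simeq|Q(w_{\mathbf 0})|/(2\pi x^+)$ with $Q=\mathrm{i}g\int du^+d^2\mathbf{u}\,[\mathcal{A}_A^-,\rho_B]$.
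This agrees with~\eqref{eq:R3} and the first order of~\eqref{eq:QdA}.

Equations~\eqref{eq:R1} and~\eqref{eq:R2} quantify the enhancement reported in~\cite{Ipp25}.
Whenever $C_0>0$, the ratio of their leading terms is
\begin{equation}
\frac{\int d^2\bx\,T^{\tau\tau}}{\int d^2\bx\,(T^{xx}+T^{yy})}\simeq\frac{C_1}{C_0}\,\frac{\mathrm{e}^{\eta_s}}{2\sqrt2\,\tau},
\end{equation}
where $C_1/C_0$ is the mean distance in $x^-$ from the charged slices to the Milne origin.
Nonlinear effects change this coefficient but not the exponent.
Moving the origin does not remove the growth either, as long as any charged slice lies ahead of it.

The mechanism can be read off from~\eqref{eq:main}.
At $|\bx|\sim\sqrt{x^+}$ the two terms in each of $\psi_0$ and $\psi_1$ cancel to leading order, so the field becomes a null wave that travels along $l$.
Exact YM waves of this kind were studied by Trautman~\cite{Trautman}.
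Here the wave is the nonlinear form of the small-angle radiation of a color-rotated charge~\cite{GB}.
By~\eqref{eq:l}, the part tied to the slice $w$ moves with rapidity $\frac12\ln[x^+/(x^--w)]=\eta_s/2+O(1)$.
The flow is thus not only slower than Bjorken flow, as found in~\cite{Ipp24}, but has asymptotically half its rapidity.
The relative boost by $\eta_s/2$ produces the factor $\mathrm{e}^{\eta_s}$.
A null field has $\epsilon_\mathrm{LRF}=0$, which explains why $\epsilon_\mathrm{LRF}$ eventually drops below the transverse pressure.

Equation~\eqref{eq:R3} gives the transverse structure.
The domains of size $1/m$ seen at mid-rapidity in~\cite{Ipp25} do not survive.
In each event, and at any impact parameter, the leading transverse pressure is azimuthally symmetric.
The slice $w$ of the nucleus appears as a ring of radius $\sqrt{2x^+(x^--w)}$ with intensity proportional to $\Q(w)$.

These statements are asymptotic.
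They require rings larger than the nuclear radius $R$, which for Lorentz factor $\gamma$ means $\mathrm{e}^{\eta_s}\gg\gamma R/\tau$.
This lies beyond the beam rapidity, where real sources would recoil.
The limits are exact properties of the classical model used in~\cite{IM,SS,MH,Ipp21,Ipp24,Ipp25}, and we do not claim that they are reached within the rapidity ranges plotted there.

%----------
\section{Conclusion}\label{sec:conclusion}

We obtained the large-rapidity limit of the (3+1)D Glasma from the full classical YM equations, for smooth solutions with compact sources of any strength.
In every event the field approaches an outgoing null wave whose intensity is the squared net color charge $\Q$ of the slices of the receding nucleus.
This fixes the plateau of $T^{\tau\tau}$, the exponential tail of the transverse pressure and the ring pattern in the transverse plane.
It also shows that the enhancement found numerically for dilute sources holds nonperturbatively whenever charged slices lie ahead of the Milne origin.
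For a dilute nucleus crossing a dense one we expressed $\Q$ through a Wilson line.
For two dense nuclei we proved that $\Q$ exists and obeys~\eqref{eq:Qlim} and~\eqref{eq:Qbound}, but a closed expression in terms of the incoming charges remains open.

\begin{thebibliography}{99}
\bibitem{CGC} F.~Gelis, E.~Iancu, J.~Jalilian-Marian, R.~Venugopalan, Ann. Rev. Nucl. Part. Sci. \textbf{60}, 463 (2010).
\bibitem{LM} T.~Lappi, L.~McLerran, Nucl. Phys. A \textbf{772}, 200 (2006).
\bibitem{IM} A.~Ipp, D.~M\"uller, Phys. Lett. B \textbf{771}, 74 (2017), arXiv:1703.00017.
\bibitem{SS} S.~Schlichting, P.~Singh, Phys. Rev. D \textbf{103}, 014003 (2021), arXiv:2010.11172.
\bibitem{MH} H.~Matsuda, X.-G.~Huang, arXiv:2409.08742.
\bibitem{Ipp21} A.~Ipp, D.~I.~M\"uller, S.~Schlichting, P.~Singh, Phys. Rev. D \textbf{104}, 114040 (2021).
\bibitem{Ipp24} A.~Ipp, M.~Leuthner, D.~I.~M\"uller, S.~Schlichting, K.~Schmidt, P.~Singh, Phys. Rev. D \textbf{109}, 094040 (2024), arXiv:2401.10320.
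\bibitem{Ipp25} A.~Ipp, M.~Leuthner, D.~I.~M\"uller, S.~Schlichting, K.~Schmidt, P.~Singh, \emph{The (3+1)D structure of the dilute Glasma}, arXiv:2508.20725.
\bibitem{Leuthner} M.~Leuthner, dissertation, TU Wien, arXiv:2501.16216.
\bibitem{Schmidt} K.~Schmidt, dissertation, TU Wien, arXiv:2603.26331.
\bibitem{Chen} G.~Chen, arXiv:2612.37214.
\bibitem{EM} D.~M.~Eardley, V.~Moncrief, Commun. Math. Phys. \textbf{83}, 171 and 193 (1982).
\bibitem{PR} R.~Penrose, W.~Rindler, \emph{Spinors and Space-Time}, Vol.~2 (Cambridge University Press, 1986).
\bibitem{GS} R.~T.~Glassey, W.~A.~Strauss, Commun. Math. Phys. \textbf{65}, 1 (1979).
\bibitem{KR} S.~Klainerman, I.~Rodnianski, J. Hyperbolic Differ. Equ. \textbf{4}, 401 (2007).
\bibitem{MV} L.~McLerran, R.~Venugopalan, Phys. Rev. D \textbf{49}, 2233 and 3352 (1994).
\bibitem{Trautman} A.~Trautman, J. Phys. A \textbf{13}, L1 (1980).
\bibitem{GB} J.~F.~Gunion, G.~Bertsch, Phys. Rev. D \textbf{25}, 746 (1982).
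\end{thebibliography}

\end{document}
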